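# Wind-driven flow across the equator in the thin-layer β-plane model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dalibard and Saint-Raymond constructed approximate stationary solutions of the thin-layer β-plane model. They assumed that the wind stress vanishes quadratically at the equator, that its zonal component has zero zonal mean, and that the horizontal viscosity is $\nu=o(\varepsilon)$. We remove these three restrictions and describe the exact solution. We find sharp conditions for the global validity of the Ekman–Sverdrup approximation. For winds that do not vanish at the equator, we construct and justify an equatorial layer, uniformly in $0\le\nu\le1$. Its energy obeys three asymptotic laws, with transitions at $\nu=\varepsilon^{20/7}$ and $\nu=\varepsilon^4$.

## 1. Introduction

### 1.1 The model

Let $\Omega=(\mathbb R/2\pi\mathbb Z)_x\times\mathbb R_y$ and $\omega=\Omega\times(0,1)_z$. The operators $\nabla,\operatorname{div},\operatorname{rot},\Delta$ are horizontal. We write $\langle\cdot\rangle$ for the mean in $x$, and $\|\cdot\|$, $(\cdot,\cdot)$ for the $L^2$ norm and real inner product. We identify $\mathbb R^2$ with $\mathbb C$, so that $v^\perp=(-v_2,v_1)=iv$.

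The stationary problem of [1] is
$$
\begin{gathered}
\varepsilon^{-1}b(y)u_h^\perp+\nabla\Pi-\nu\Delta u_h-\varepsilon\partial_z^2u_h=0,\qquad
\varepsilon^{-2}\partial_z\Pi-\nu\Delta u_3-\varepsilon\partial_z^2u_3=0,\\
\operatorname{div}u_h+\partial_zu_3=0,\qquad
\partial_zu_h|_{z=1}=\varepsilon^{-2}\sigma,\quad \partial_zu_h|_{z=0}=0,\quad u_3|_{z=0,1}=0 .
\end{gathered}\tag{1}
$$
Throughout, $\varepsilon$ is small, $0\le\nu\le1$, and
$$
\sigma\in H^2(\Omega)\cap W^{2,\infty}(\Omega),\qquad b(0)=0,\qquad 0<c\le b'\le C,\qquad b''\in L^\infty .
$$
In [1], $b''$ is only assumed locally bounded, but a global bound is implicit in the $L^2$ estimate of the interior flow there. We put
$$
\beta=b'(0),\qquad \mu=\varepsilon\nu,\qquad \tau=\sigma(\cdot,0),\qquad \tau_*=\partial_y\sigma(\cdot,0).
$$
Constants in $\lesssim$ and $\asymp$ depend only on $b$ and $\sigma$.

For $y\ne0$, let $T=\sigma/(ib)$, and define $\kappa$ by $\kappa^2=ib/\varepsilon^2$, $\operatorname{Re}\kappa>0$. For a horizontal field $\Phi$, put $\mathcal C\Phi=(\partial_z\Phi,-\operatorname{div}\Phi)$. The Ekman layer and the Sverdrup interior flow of [1], without the truncation of $b$ used there, are
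$$
u^{BL}=\mathcal C\big(Te^{-\kappa(1-z)}\big),\qquad u^{int}=(\nabla^\perp\psi^0,0)-\mathcal C(zT),
$$
where $b'\partial_x\psi^0=\operatorname{rot}\sigma-\langle\operatorname{rot}\sigma\rangle$ and $\langle\psi^0\rangle=0$.

### 1.2 Previous results

To my knowledge, the best result on (1) is Theorem 1.1 of Dalibard and Saint-Raymond [1]. It assumes
$$
|\sigma|+|\partial_x\sigma|\lesssim y^2,\qquad|\partial_y\sigma|\lesssim|y|,\qquad\langle\sigma_1\rangle=0,\qquad\nu=o(\varepsilon).
$$
It produces a field, consisting of an $O(1)$ interior part and an $O(\varepsilon^{-1/2})$ boundary layer in $L^2$, that solves (1) up to a small residual. It does not compare this field with an exact stationary solution.

In [2] the same authors single out such vanishing assumptions as unphysical, and remove an analogous one for the two-dimensional Munk equation. The equatorial Ekman layer between rotating spheres is a different problem. It was studied asymptotically and numerically in [3], and Rax [4] proved existence and conditional uniqueness for its boundary layer equation. The recent papers [5] and [6] treat western boundary currents and non-equatorial wind drift, respectively.

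The formal hydrostatic theory of equatorial wind drift goes back to Stommel [7] and Gill [8]. The width $\mu^{1/3}$ and the hydrostatic case ($q=0$) of the layer below belong to that theory.

### 1.3 New results

Let $\mathcal V$ be the space of divergence-free $u\in L^2(\omega)^3$ such that $\partial_zu$ and $\sqrt\mu\nabla u$ are in $L^2$, $u_3|_{z=0,1}=0$, and $\int_0^1\langle u_1\rangle dz=0$. A *solution* of (1) is a field $\tilde u=u+(Z(y),0,0)$, with $u\in\mathcal V$ and $Z\in H^1_{loc}(\mathbb R)$, such that
$$
(b\tilde u_h^\perp,\varphi_h)+a(\tilde u_h,\varphi_h)+\varepsilon^2a(\tilde u_3,\varphi_3)=\int_\Omega\sigma\cdot\varphi_h|_{z=1}
\tag{2}
$$
for all divergence-free $\varphi\in C_c^\infty(\overline\omega)$ with $\varphi_3|_{z=0,1}=0$. Here $a(f,g)=\varepsilon^2(\partial_zf,\partial_zg)+\mu(\nabla f,\nabla g)$.

**Theorem 1 (exact solutions).** *Suppose that $\nu>0$ or $\langle\sigma_1\rangle=0$. There is a unique $u\in\mathcal V$ such that the solutions of (1) are exactly the fields $u+(Z,0,0)$ with $-\mu Z''=\langle\sigma_1\rangle$. In the remaining case there is no solution.*

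Thus the mean zonal wind adds an explicit current $Z$, and $u$ itself solves (1) if $\langle\sigma_1\rangle=0$. The next two theorems describe $u$.

**Theorem 2 (validity of the Ekman–Sverdrup approximation).** *The following hold as $\varepsilon\to0$, uniformly in $\nu$.*

*(a) For every $\sigma$, $\ \|\min(1,|y|)^3(u-u^{BL}-u^{int})\|\to0$.*

*(b) $\|u-u^{BL}-u^{int}\|\to0$ if and only if $\tau=\tau_*=0$.*

*(c) If $\tau=0$ and $\tau_*\not\equiv0$, there are $c,C>0$ such that*
$$c(\nu/\varepsilon)^{1/4}-o(1)\le\|u_h-u_h^{BL}-u_h^{int}\|\le C(\nu/\varepsilon)^{1/4}+o(1).$$

*(d) $\varepsilon\|u_h\|^2\to2^{-1/2}\int_\Omega|\sigma|^2|b|^{-3/2}$. This limit is finite if and only if $\tau=0$.*

Part (b) gives the decomposition of [1] for the exact solution, and for all $\nu\le1$. By (c), when the wind vanishes only to first order, $\nu=o(\varepsilon)$ is necessary and sufficient for the horizontal approximation. By (d), a new layer dominates when $\tau\not\equiv0$. We now define it.

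For $n\ge1$, set $m=\varepsilon n\pi$ and $h=\varepsilon/(n\pi)$. Let $L$ be the unique positive root of
$$L=(m^2+\mu L^{-2})(1+h/L),\tag{3}$$
and put
$$\alpha=m^2+\mu L^{-2},\qquad\Lambda=L+h,\qquad p=\frac{\mu}{\alpha L^2},\qquad q=\frac h\Lambda .$$
We add an index $n$ when needed. For $(p,q)\in[0,1]^2$, let
$$P(\xi)=1-p+p\xi^2,\qquad Q(\xi)=(1-q)^2+q^2\xi^2 .$$
By Lemma 4 below, there is a unique solution on $[0,\infty)$ of
$$\beta f'=-PQg,\qquad\beta g'=-Pf,\qquad f,g\ge0,\qquad f(0)+g(0)=1.\tag{4}$$
With $A_1=\tau_1(x)/(\beta g(0))$ and $A_2=(1-q)\tau_2(x)/(\beta f(0))$, define
$$
U(x,Y)=\int_0^\infty f\,(A_1\cos Y\xi+A_2\sin Y\xi)\,d\xi,\qquad
V(x,Y)=\int_0^\infty g\,(A_2\cos Y\xi-A_1\sin Y\xi)\,d\xi,
$$
$$
w_n(x,y)=\Big(\frac U\alpha,\frac VL\Big)\Big(x,\frac yL\Big),\qquad u^{eq}=2\sum_{n\ge1}w_n\cos n\pi(1-z).
$$
Finally, let
$$
\mathcal E_1=\varepsilon^{-7/6}(\nu+\varepsilon^3)^{-1/6},\qquad\mathcal E_2=\varepsilon^{1/2}(\nu+\varepsilon^4)^{-3/4},\qquad\mathcal E=\mathcal E_1+\mathcal E_2 .
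$$

**Theorem 3 (the equatorial layer).** *Uniformly in $\nu$,*
$$
\|u_h-u^{eq}\|\lesssim\varepsilon^{1/45}\mathcal E^{1/2},\qquad\|\tau_1\|^2\mathcal E\lesssim\|u^{eq}\|^2\lesssim\mathcal E .
$$
*Moreover, as $\varepsilon\to0$,*
$$
\|u_h\|^2=\begin{cases}
(c_1\|\tau\|^2+o(1))\,\varepsilon^{-7/6}\nu^{-1/6}&\text{(i) if }\varepsilon^{20/7}\ll\nu\le1,\\
(c_2\|\tau_1\|^2+o(1))\,\varepsilon^{1/2}\nu^{-3/4}&\text{(ii) if }\varepsilon^4\ll\nu\ll\varepsilon^{20/7},\\
(c_3\|\tau_1\|^2+o(1))\,\varepsilon^{-5/2}&\text{(iii) if }0\le\nu\ll\varepsilon^4 .
\end{cases}
$$
*The constants are*
$$
c_1=\tfrac{\sqrt{2\pi}}3\big(\tfrac32\big)^{1/6}\Gamma(\tfrac16)\beta^{-4/3},\qquad c_2=2\pi^{-5/4}\zeta(\tfrac54)I_1,\qquad c_3=2\pi^{-7/2}\zeta(\tfrac72)I_0,
$$
*where $I_p=\pi\beta^{-2}g(0)^{-2}\int_0^\infty f^2>0$ is computed from (4) with parameters $(p,1)$.*

In regimes (ii) and (iii), the proof shows that the energy is carried by a non-hydrostatic zonal jet filling the whole depth. Its width is $(\varepsilon^2\nu)^{1/4}$ in (ii) and $\varepsilon^{3/2}$ in (iii).

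The main tool is Lemma 6, a resolvent estimate that is uniform in all parameters. Its proof uses a positive commutator, in the spirit of hypocoercivity [9], and a Combes–Thomas weight argument [10].

## 2. Profiles and scales

**Lemma 4.** *Problem (4) has a unique solution. Uniformly in $(p,q)\in[0,1]^2$, we have $f(0),g(0)\gtrsim1$ and $f+g\lesssim e^{-\xi/(2\beta)}$. The solution depends continuously on $(p,q)$ in $L^2\cap L^\infty$.*

*Proof.* Solve the system backwards from $\xi=R$ with positive data. Positivity is preserved. Normalize at $0$ and let $R\to\infty$ along a subsequence. This gives a solution of (4).

For any solution of (4), $f$ and $g$ are nonincreasing. For $\xi\ge1$ we have $P\ge1$ and $Q\ge\frac12$, so
$$-\beta(fg)'=P(f^2+Qg^2)\ge\tfrac12(f^2+g^2)\ge fg .$$
Hence $fg\le e^{-(\xi-1)/\beta}$. For $\xi\ge2$, integration over $[\xi-1,\xi]$ gives $(f^2+g^2)(\xi)\le2\beta(fg)(\xi-1)$. This proves the decay.

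The Wronskian of two solutions is constant and tends to zero, which gives uniqueness. Continuity follows from uniqueness, compactness of the set of initial values, and uniform decay. If $f(0)=0$ or $g(0)=0$, monotonicity and the equations force $f=g=0$, which is impossible. Compactness of $[0,1]^2$ gives the lower bounds. ∎

One integration by parts in $\xi$ gives $|\partial_x^j\partial_Y^k(U,V)|\lesssim(1+|Y|)^{-1}$ for $j\le2$ and $k\le4$. With $\xi^2$ replaced by $-\partial_Y^2$ in $P$ and $Q$, it also gives
$$-\beta YV+PU=\tau_1,\qquad\beta YU+PQV=(1-q)\tau_2 .$$
By (3), $L^2=\alpha\Lambda$, so $\alpha/L=L/\Lambda=1-q$. Therefore $w=w_n$, with components $w^1,w^2$, solves
$$\beta y\,w^\perp+(m^2-\mu\partial_y^2)\big(w^1,\ w^2-h^2\partial_y^2w^2\big)=\tau.\tag{5}$$
Put $S=L^{1/2}/\alpha=\Lambda L^{-3/2}$. By Plancherel's theorem,
$$
\|w_n\|^2=S_n^2H(p_n,q_n),\qquad H=\pi\big(\|A_1\|^2+\|A_2\|^2\big)\int_0^\infty\big(f^2+(1-q)^2g^2\big).\tag{6}
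$$
By Lemma 4, $H$ is continuous on $[0,1]^2$ and $\|\tau_1\|^2\lesssim H\lesssim1$.

Equation (3) can be written
$$1=\frac{m^2}L+\frac\mu{L^3}+\frac{hm^2}{L^2}+\frac{h\mu}{L^4}.\tag{7}$$
The four terms equal $(1-p)(1-q)$, $p(1-q)$, $(1-p)q$ and $pq$. Thus
$$L\asymp m^2+\mu^{1/3}+(hm^2)^{1/2}+(h\mu)^{1/4}.$$
Since $hm=\varepsilon^2$ and $h^3\le hm^2\le L^2$, we have
$$L\ge\varepsilon^{3/2},\qquad\text{and}\qquad\Lambda^3\lesssim L^2\ \text{ if }m\le1.\tag{8}$$

Let $\ell=(\mu+\varepsilon^4)^{1/3}$. Then $\varepsilon^{4/3}\le\ell\lesssim\varepsilon^{1/3}$ and $\mathcal E_1=\varepsilon^{-1}\ell^{-1/2}$. Call the mode $n$ *low* if $m^2\le\ell$, and *high* otherwise. There are $O(\ell^{1/2}/\varepsilon)$ low modes, and they satisfy
$$L\lesssim\ell^{3/4}(\ell+h)^{1/4},\qquad\Lambda\lesssim\ell+h\lesssim\varepsilon^{1/3}.\tag{9}$$
High modes have $h\le\ell$, and
$$
L\asymp\Lambda\asymp\alpha\asymp m^2,\qquad\frac\mu\alpha+h^2\le\frac{\ell^3}{m^2},\qquad\sum_{\rm high}m^{-s}\asymp_s\varepsilon^{-1}\ell^{(1-s)/2}\quad(s>1).\tag{10}
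$$

**Lemma 5.** *We have $\sum_nL_n^{-1}\asymp\mathcal E_1$, $\ h_n^2L_n^{-3}\lesssim n^{-5/4}\mathcal E_2$, and $\sum_nS_n^2\asymp\mathcal E$.*

*Proof.* By (10), the high modes contribute $\asymp\mathcal E_1$ to $\sum L^{-1}$. For low modes,
$$L\gtrsim\mu^{1/3}+\varepsilon m^{1/2}\gtrsim\ell^{3/4}m^{1/2},$$
as one sees by treating $\mu\ge\varepsilon^4$ and $\mu<\varepsilon^4$ separately. So they contribute $O(\mathcal E_1)$.

Next, $L^4\ge h\mu+h^2m^4\gtrsim\varepsilon(\mu+\varepsilon^5)/n$, which gives the second bound.

Finally, $S^2\asymp L^{-1}+h^2L^{-3}$. If $\mu\le\varepsilon^3$, then $L_1^4\asymp\varepsilon(\mu+\varepsilon^5)$, so $S_1^2\gtrsim\mathcal E_2$. If $\mu>\varepsilon^3$, then $\mathcal E_2\le\varepsilon^{-1}\lesssim\mathcal E_1$. The third claim follows. ∎

## 3. Vertical modes and proof of Theorem 1

Every $u\in\mathcal V$ has an expansion
$$
u_h=v_0+2\sum_{n\ge1}v_n\cos n\pi(1-z),\qquad u_3=2\sum_{n\ge1}\frac{\operatorname{div}v_n}{n\pi}\sin n\pi(1-z),\tag{11}
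$$
where $v_0=\nabla^\perp\psi$ and $\langle\psi\rangle=0$. The corresponding cosine and sine expansions of a test field converge in $H^1$. So (2) is equivalent to a family of equations, one for each mode.

**The modes $n\ge1$.** Define
$$Dv=\alpha^{-1/2}\big(mv,\ \sqrt\mu\,\nabla v,\ hm\operatorname{div}v,\ h\sqrt\mu\,\nabla\operatorname{div}v\big),\qquad N(v)^2=\|v\|^2+\|Dv\|^2 .$$
Let $X$ be the Hilbert space of horizontal fields on $\Omega$ with $N(v)<\infty$, and let $X_c$ consist of its compactly supported elements. The equation for $v=v_n$ is
$$B(v,\phi):=\alpha^{-1}(bv^\perp,\phi)+(Dv,D\phi)=\alpha^{-1}(\sigma,\phi)\qquad(\phi\in X_c).\tag{12}$$
By mollification, smooth test fields suffice. In distributions, (12) reads
$$bv^\perp+(m^2-\mu\Delta)(v-h^2\nabla\operatorname{div}v)=\sigma.\tag{13}$$

Replace $b$ by a bounded truncation. The Lax–Milgram lemma gives a solution with $\alpha\|Dv\|^2=(\sigma,v)$, hence
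$$m^2\|v\|^2\le\alpha\|Dv\|^2\le m^{-2}\|\sigma\|^2.\tag{14}$$
A weak limit of these solutions solves (12) and satisfies (14). Uniqueness follows from Lemma 6(i) below. The dissipation of the field (11) is $\mu\|\nabla v_0\|^2+2\sum\alpha_n\|D_nv_n\|^2$, and this series converges by (14).

**The mode $n=0$.** Test fields $(\phi_1(y),0,0)$ give $-\mu Z''=\langle\sigma_1\rangle$. Test fields with zero mean in $x$ give
$$b'\partial_x\psi-\mu\Delta^2\psi=F:=\operatorname{rot}\sigma-\langle\operatorname{rot}\sigma\rangle\in H^1(\Omega).$$
If $\mu=0$, then $\psi=\psi^0\in H^1$. If $\mu>0$, the complex Lax–Milgram lemma gives, for each zonal wave number $k\ne0$, a unique Fourier coefficient $\psi_k\in H^2(\mathbb R)$. By the equation, $\psi_k\in H^5$.

Put $\nabla_k=(ik,\partial_y)$. Taking imaginary parts in the $L^2$ and $H^1$ energy identities gives
$$
k\!\int b'|\psi_k|^2=\operatorname{Im}\!\int F_k\overline{\psi_k},\qquad
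k\!\int b'|\nabla_k\psi_k|^2=\operatorname{Im}\!\int\nabla_kF_k\cdot\overline{\nabla_k\psi_k}-k\operatorname{Re}\!\int b''\psi_k\overline{\psi_k'} .
$$
So $\|\psi_k\|\lesssim\|F_k\|$ and $\|\nabla_k\psi_k\|\lesssim\|\nabla_kF_k\|$. The real part of the $L^2$ identity gives $\mu\|\Delta\psi\|^2\lesssim\|F\|^2$. Hence $u\in\mathcal V$, and Theorem 1 is proved. ∎

As $\mu\to0$, these bounds give $\psi_k\rightharpoonup\psi^0_k$ in $H^1$. The limit satisfies the same two identities. The first identity therefore gives strong convergence in $L^2$, and the second then gives it in $H^1$. By dominated convergence in $k$,
$$\|v_0\|\lesssim1,\qquad\|v_0-\nabla^\perp\psi^0\|\to0\quad\text{as }\mu\to0.\tag{15}$$

## 4. A uniform resolvent estimate

For a function $\theta(y)$, put $[\theta]=\Lambda|\theta'|+\Lambda^2|\theta''|$. Since $m^2\le\alpha$ and $\mu\le\alpha L^2$, the Leibniz rule gives the pointwise bound
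$$|D(\theta v)-\theta Dv|\lesssim[\theta]\,(|v|+|Dv|).\tag{16}$$
Consequently,
$$|B(\theta v,\phi)-B(v,\theta\phi)|\lesssim\big\|[\theta](|v|+|Dv|)\big\|\,N(\phi).\tag{17}$$
Fix a smooth cutoff $0\le\chi\le1$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$.

**Lemma 6.** *Let $v\in X$.*

*(i) If $|B(v,\phi)|\le MN(\phi)$ for all $\phi\in X_c$, then $N(v)\lesssim M$.*

*(ii) There is $\delta_0>0$, depending only on $b$, with the following property. Let $\rho(y)$ be smooth, bounded above and below by positive constants, and such that $[\rho]\le\delta_0\rho$. If $B(v,\phi)=(F,\phi)+(G,D\phi)$ on $X_c$, with $F,G\in L^2$, then*
$$\|\rho v\|+\|\rho Dv\|\lesssim\|\rho F\|+\|\rho G\| .$$

*Proof.* (i) First let $v\in X_c$. Taking $\phi=v$ gives $\|Dv\|^2\le MN(v)$. It therefore suffices to prove
$$\|v\|\lesssim\|Dv\|+M.\tag{18}$$
This is immediate if $m^2\ge\alpha/2$. Otherwise $\mu\ge\alpha L^2/2$, so $L\|\nabla v\|\lesssim\|Dv\|$.

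In the latter case, fix an even, nonnegative, nonzero $\eta\in C_c^\infty(\mathbb R^2)$. With $\mathbf x=(x,y)$, set
$$Kv(\mathbf x)=\int_{\mathbb R^2}t_2\,\eta(t)\,v(\mathbf x-Lt)\,dt .$$
The kernel is odd, so symmetrization gives
$$
(bv,Kv)=\frac12\iint t_2\eta(t)\big(b(y)-b(y-Lt_2)\big)\,v(\mathbf x)\cdot v(\mathbf x-Lt)\,dt\,d\mathbf x .
$$
The weight in this integral is comparable to $Lt_2^2\eta(t)$. Also $\|v-v(\cdot-Lt)\|\le L|t|\|\nabla v\|$. Hence
$$L^{-1}(bv,Kv)\ge c\|v\|^2-CL\|v\|\|\nabla v\| .$$
Take $\phi=(\alpha/L)(Kv)^\perp$. We have $\|\nabla^jKv\|\lesssim L^{-j}\|v\|$ and $|D\phi|\lesssim|\phi|+\Lambda|\nabla\phi|+hL|\nabla^2\phi|$. Therefore
$$N(\phi)\lesssim\alpha\Lambda L^{-2}\|v\|=\|v\| .$$
Since $B(v,\phi)=L^{-1}(bv,Kv)+(Dv,D\phi)$, we obtain $\|v\|^2\lesssim\|v\|(\|Dv\|+M)$, which is (18).

For general $v\in X$, apply this to $\chi(y/R)v$, use (16) and (17), and let $R\to\infty$.

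(ii) Put $W=\|\rho v\|+\|\rho Dv\|$. For small $\delta_0$, (16) gives $W\asymp N(\rho v)$. By (16) and (17),
$$|B(\rho v,\phi)|\lesssim(\|\rho F\|+\|\rho G\|+\delta_0W)\,N(\phi).$$
Apply (i) and absorb the last term. ∎

## 5. Proof of Theorem 2

We compare $v=v_n$ with the Ekman coefficient $e=e_n=\sigma/(m^2+ib)$.

Take $j=0$ for a general wind, $j=1$ if $\tau=0$, and $j=2$ if $\tau=\tau_*=0$. Taylor's formula gives
$$|\sigma|\lesssim|y|^j,\qquad|\nabla^ke|\lesssim(m^2+|y|)^{j-1-k}\qquad(m\le1,\ |y|\le1,\ k\le2).\tag{19}$$
Also $\|e\|_{H^2(|y|>1)}\lesssim1$, and $\|e\|_{H^2(\Omega)}\lesssim m^{-2}$ if $m\ge1$.

Let $\theta(y)$ be a cutoff, possibly zero, and let $\tilde e=(1-\theta)e$. Then
$$
\begin{aligned}
&B(\tilde e,\phi)-\alpha^{-1}((1-\theta)\sigma,\phi)\\
&\qquad=\alpha^{-1}\big[-\mu(\Delta\tilde e,\phi)+h^2m^2(\operatorname{div}\tilde e,\operatorname{div}\phi)+h^2\mu(\nabla\operatorname{div}\tilde e,\nabla\operatorname{div}\phi)\big].
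\end{aligned}
$$
The right side has the form $(F,\phi)+(G,D\phi)$ with
$$|F|+|G|\lesssim L\Lambda|\nabla^2\tilde e|+h|\nabla\tilde e|.\tag{20}$$
Integrating the middle term by parts gives a second such representation, with
$$|F|+|G|\lesssim(\mu/\alpha+h^2)|\nabla^2\tilde e|\le\Lambda^2|\nabla^2\tilde e|.\tag{21}$$

In this section, $\theta=\chi(y/L)$ for low modes and $\theta=0$ for high modes. The remainder $r=v-\tilde e$ satisfies
$$B(r,\phi)=(\alpha^{-1}\theta\sigma-F,\phi)-(G,D\phi),\qquad v-e=r-\theta e .$$

### Step 1: modal estimates for (a) and (b)

For the "if" part of (b), let $\varpi=\rho=1$. For (a), let
$$\varpi=\min(1,|y|)^3,\qquad\rho=\Big(\frac{y^2+R^2\Lambda^2}{1+y^2+R^2\Lambda^2}\Big)^{3/2},$$
where $R$ is a fixed constant, large enough that $[\rho]\le\delta_0\rho$. In both cases $\varpi\lesssim\rho\le1$.

For $m\le1$ and $|y|\le1$, (8) shows that the weight in (a) satisfies $\rho\lesssim(L+|y|)^2$. So in both cases (19) gives, on this range,
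$$\rho|\sigma|\lesssim(L+|y|)^2,\qquad\rho|\nabla^2\tilde e|\lesssim(L+|y|)^{-1},\qquad\varpi|e|\lesssim|y|,\qquad\varpi|\nabla e|\lesssim1 .$$
It follows that $\|\rho\nabla^2\tilde e\|^2\lesssim L^{-1}$ for every mode. Since $\ell^3=\mu+h^2m^2$, we also have
$$|\operatorname{div}r|^2\lesssim\alpha\ell^{-3}|Dr|^2.\tag{22}$$

*Low modes.* We have $\alpha^{-1}\|\rho\theta\sigma\|\lesssim\Lambda L^{1/2}$. Lemma 6(ii), (21), (8) and (9) give
$$\|\rho r\|^2+\|\rho Dr\|^2\lesssim\Lambda^4/L\lesssim\ell^3+h^3+h^4\varepsilon^{-3/2}.$$
By (22) and (9),
$$\|\rho\operatorname{div}r\|^2\lesssim L\Lambda^3\ell^{-3}\lesssim\ell+\varepsilon^{13/4}\ell^{-9/4}\lesssim\varepsilon^{1/4}.$$
The terms $\|\varpi\theta e\|^2\lesssim L^3$ and $\|\varpi\nabla(\theta e)\|^2\lesssim L$ obey the same two bounds, respectively.

*High modes.* Lemma 6(ii), (21), (22) and (10) give
$$\|\rho r\|^2+\|\rho Dr\|^2\lesssim\ell^6m^{-6},\qquad\|\rho\operatorname{div}r\|^2\lesssim\ell^3m^{-4}\le\ell .$$

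Summing over all modes, we obtain
$$
\sum_n\|\varpi(v_n-e_n)\|^2\lesssim\frac{\ell^{7/2}}\varepsilon+\varepsilon^{5/2}\lesssim\varepsilon^{1/6},\qquad
\sum_n\frac{\|\varpi\operatorname{div}(v_n-e_n)\|^2}{n^2}\lesssim\varepsilon^{1/4}.\tag{23}
$$

### Step 2: modal estimates for (c)

Now $j=1$. For low modes,
$$\|\theta\sigma\|\lesssim L^{3/2},\qquad\|\theta e\|\lesssim L^{1/2},\qquad\|\nabla^k\tilde e\|\lesssim L^{1/2-k}\quad(k=1,2).$$
Lemma 6 and (20) give
$$\|v-e\|^2\lesssim\Lambda^2/L\lesssim\ell+h+h^2\varepsilon^{-3/2}.$$
For high modes, $\|\nabla^2e\|\lesssim m^{-3}+m^{-2}$, so (21) gives $\|v-e\|^2\lesssim\ell^6(m^{-10}+m^{-8})$. Since $\sum_{\rm low}h\lesssim\varepsilon|\log\varepsilon|$,
$$\sum_n\|v_n-e_n\|^2\lesssim\ell^{3/2}/\varepsilon+\varepsilon^{1/2}\lesssim(\nu/\varepsilon)^{1/2}+\varepsilon^{1/2}.\tag{24}$$

For the lower bound in (c), we may assume $\nu\ge\varepsilon^{3/2}$, since otherwise $(\nu/\varepsilon)^{1/4}=o(1)$. We claim that $\|v_n-e_n\|^2\gtrsim\ell$ whenever $\ell<m^2\le4\ell$ and $\varepsilon$ is small.

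If not, there is a sequence with $\varepsilon\to0$, $m^2/\ell\to M\in[1,4]$ and $\ell^{-1}\|v-e\|^2\to0$. Along it, $\mu/\ell^3\to1$ and $h/\ell\to0$. Moreover,
$$v(x,\ell Y)\to E:=\frac{\tau_*(x)Y}{M+i\beta Y}\quad\text{in }L^2_{loc}.$$
Divide (13) by $\ell$ and pass to the limit in distributions. This gives $(M+i\beta Y-\partial_Y^2)E=\tau_*Y$, that is, $\partial_Y^2E=0$. This is false because $\tau_*\not\equiv0$, so the claim holds.

There are $\asymp\ell^{1/2}/\varepsilon$ such modes. Hence
$$\sum_n\|v_n-e_n\|^2\gtrsim(\nu/\varepsilon)^{1/2}.\tag{25}$$

### Step 3: summing the Ekman coefficients

We have $e_n=T\kappa^2/(\kappa^2+n^2\pi^2)$. The sine series of $z$ and $\sinh\kappa z$ give
$$-2\sum_n\frac{e_n}{n\pi}\sin n\pi(1-z)=T\Big(\frac{\sinh\kappa z}{\sinh\kappa}-z\Big).$$
So the field (11) with coefficients $\nabla^\perp\psi^0,e_1,e_2,\dots$ equals
$$u^{BL}+u^{int}+\mathcal C(TJ),\qquad J=-e^{-\kappa}\frac{\sinh\kappa(1-z)}{\sinh\kappa}.$$
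Since $\arg\kappa=\pm\pi/4$, we have $|J|+|\partial_zJ|+|\kappa\partial_\kappa J|\lesssim e^{-|\kappa|/2}$. Also $|\partial_y\kappa|\asymp|\kappa/y|$. Therefore
$$|\partial_z(TJ)|\lesssim|T|e^{-|\kappa|/2},\qquad|\operatorname{div}(TJ)|\lesssim(|\nabla T|+|T/y|)\,e^{-|\kappa|/2}.$$
Dominated convergence gives $\|\varpi\,\mathcal C(TJ)\|\to0$ in cases (a) and (b), and $\|\partial_z(TJ)\|\to0$ when $\tau=0$.

Parseval's identity, (15) and (23)–(25) now prove (a), (c) and the "if" part of (b).

### Step 4: the remaining assertions

Fix $\varepsilon$. If $\tau\not\equiv0$, then
$$u_h^{BL}+u_h^{int}=\nabla^\perp\psi^0+T(\kappa e^{-\kappa(1-z)}-1)$$
is not square integrable near $y=0$.

If $\tau=0$ and $\tau_*\not\equiv0$, then $T$ is Lipschitz near $y=0$, with $T(\cdot,0)=\tau_*/(i\beta)$. Near $y=0$,
$$u_3^{BL}+u_3^{int}=(1-z)\operatorname{Im}\big(T(x,0)\,\partial_y\kappa\big)+O_\varepsilon(1).$$
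Here $|\partial_y\kappa|\asymp\varepsilon^{-1}|y|^{-1/2}$, and the directions of $\partial_y\kappa$ on the two sides of the equator are orthogonal. So this function is not in $L^2$. Since $u\in L^2$, the "only if" part of (b) follows.

Finally,
$$\varepsilon\int_0^1|u_h^{BL}|^2dz=2^{-1/2}|\sigma|^2|b|^{-3/2}\big(1-e^{-\sqrt2|\kappa|}\big).$$
If $\tau=0$, (d) follows from (b) and (c). If $\tau\not\equiv0$, apply (a) on $\{|y|>\delta\}$ and let $\delta\to0$. ∎

## 6. Proof of Theorem 3

**Lemma 7.** *For every $n\ge1$, $\ \|v_n-w_n\|\lesssim L_n^{1/15}S_n$.*

*Proof.* Fix a small constant $L_0$. If $L\ge L_0$, the mode is high and $m\gtrsim1$. Then (14) gives $\|v\|\lesssim m^{-2}\lesssim S$, and (6) gives the claim.

Now let $L<L_0$. Put $\delta=L^{3/5}$, $\theta=\chi(y/\delta)$ and $\tilde e=(1-\theta)e$. By (8), $\Lambda/\delta\lesssim L^{1/15}$. The bounds on $U$ and $V$ give, for $j,k\le2$,
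$$
|w|\lesssim\frac L{\alpha|y|},\qquad\|\partial_x^j\partial_y^kw^1\|\lesssim SL^{-k},\qquad\|\partial_x^j\partial_y^kw^2\|\lesssim\frac L\Lambda SL^{-k}.\tag{26}
$$

Write $D=D^y+D^x$, where $D^y$ is obtained from $D$ by deleting every term that contains $\partial_x$. By (26), $N(w)\lesssim S$ and $\|D^xw\|\lesssim\Lambda S$. For $\phi\in C_c^\infty(\Omega)$, equation (5) gives
$$
B(w,\phi)-\alpha^{-1}(\tau,\phi)=\alpha^{-1}((b-\beta y)w^\perp,\phi)+(D^xw,D\phi)+(D^yw,D^x\phi).\tag{27}
$$
Integrating by parts in $x$ and using (26), we find
$$
(D^yw,D^x\phi)=-\frac{h^2m^2}\alpha(\partial_x\partial_yw^2,\phi_1)-\frac{h^2\mu}\alpha(\partial_x\partial_y^2w^2,\partial_y\phi_1)=O(hS)\,N(\phi).
$$

Set $r=v-\theta w-\tilde e$. Then
$$
\begin{aligned}
B(r,\phi)={}&\alpha^{-1}(\theta(\sigma-\tau),\phi)-\big[B(\theta w,\phi)-B(w,\theta\phi)\big]\\
&-\big[B(w,\theta\phi)-\alpha^{-1}(\tau,\theta\phi)\big]-\big[B(\tilde e,\phi)-\alpha^{-1}((1-\theta)\sigma,\phi)\big].
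\end{aligned}
$$
Up to a constant times $N(\phi)$, the four terms are bounded as follows.

1. Since $|\sigma-\tau|\lesssim|y|$, the first is bounded by $\alpha^{-1}\delta^{3/2}=L^{2/5}S$.
2. By (17), the second is bounded by $(\Lambda/\delta)S$.
3. For the third, use (27), (26), $|b-\beta y|\lesssim y^2$ and $N(\theta\phi)\lesssim N(\phi)$. The bound is $\alpha^{-2}L\delta^{3/2}+\Lambda S\lesssim(\Lambda/\delta)S$.
4. By (19) with $j=0$ and (20), the fourth is bounded by $L\Lambda\delta^{-5/2}+h\delta^{-3/2}\lesssim(L/\delta)^{3/2}S$.

Lemma 6(i) gives $\|r\|\lesssim L^{1/15}S$. Finally,
$$\|\tilde e\|+\|(1-\theta)w\|\lesssim(L/\alpha)\,\delta^{-1/2}=L^{1/5}S .$$
Since $v-w=r+\tilde e-(1-\theta)w$, the lemma follows. ∎

**The uniform estimates.** By (9), (10) and Lemma 5,
$$\sum_nL_n^{2/15}S_n^2\lesssim\varepsilon^{2/45}\mathcal E+\sum_{\rm high}m^{4/15-2}\lesssim\varepsilon^{2/45}\mathcal E .$$
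Also $\|v_0\|\lesssim1$ and $\mathcal E\gtrsim\varepsilon^{-7/6}$. Hence $\|u_h-u^{eq}\|\lesssim\varepsilon^{1/45}\mathcal E^{1/2}$. The two-sided bound on $\|u^{eq}\|^2$ follows from (6) and Lemma 5. In particular,
$$\|u_h\|^2=2\sum_nS_n^2H(p_n,q_n)+o(\mathcal E).\tag{28}$$

**Regime (i).** Here $\mathcal E_2=o(\mathcal E_1)$ and $\ell^3\sim\mu$.

Regard $\mathcal W=S^2H(p,q)$ as a function of independent variables $(m,\mu,h)\in(0,\infty)\times[0,\infty)^2$. It is continuous, and (3) gives
$$\mathcal W(t^{1/2}m,t^3\mu,th)=t^{-1}\mathcal W(m,\mu,h).$$
For $h=0$ we have $q=0$ and $f=g=\frac12\exp(-\beta^{-1}\int_0^\xi P)$. Substituting $\xi=\beta Lt$ in (6) gives
$$\mathcal W(m,\mu,0)=\frac{2\pi}\beta\|\tau\|^2\int_0^\infty e^{-2m^2t-2\mu\beta^2t^3/3}\,dt .$$

Fix a small $\eta>0$. We have $S^2\lesssim L^{-1}+h^2L^{-3}$ and $L\gtrsim m^2+\ell$. By Lemma 5, the modes with $m/\ell^{1/2}\notin[\eta,\eta^{-1}]$ therefore contribute $(O(\eta)+o(1))\mathcal E_1$ to (28).

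For the other modes, $h/\ell\to0$ uniformly. They form a Riemann sum in $m/\ell^{1/2}$, with mesh $\pi\varepsilon/\ell^{1/2}\to0$. Letting $\varepsilon\to0$ and then $\eta\to0$, we obtain
$$
\begin{aligned}
\|u_h\|^2&=\frac2{\pi\varepsilon}\int_0^\infty\mathcal W(m,\mu,0)\,dm+o(\mathcal E_1)\\
&=\frac{\sqrt{2\pi}\,\|\tau\|^2}{\beta\varepsilon}\int_0^\infty t^{-1/2}e^{-2\mu\beta^2t^3/3}\,dt+o(\mathcal E_1).
\end{aligned}
$$
The last integral equals $\frac13\Gamma(\frac16)(2\mu\beta^2/3)^{-1/6}$. This proves (i).

**Regimes (ii) and (iii).** Here $\mathcal E_1=o(\mathcal E_2)$. By Lemma 5,
$$\sum_{n>n_0}S_n^2\lesssim\big(n_0^{-1/4}+o(1)\big)\mathcal E_2 .$$
So, after dividing (28) by $\mathcal E_2$, we may pass to the limit term by term. Fix $n$.

In regime (ii), the last term of (7) tends to $1$. Thus $(p,q)\to(1,1)$ and $L^4\sim h\mu$, and
$$S_n^2\sim h^2L^{-3}\sim(n\pi)^{-5/4}\varepsilon^{1/2}\nu^{-3/4}.$$

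In regime (iii), the third term of (7) tends to $1$. Thus $(p,q)\to(0,1)$ and $L^2\sim hm^2$, and
$$S_n^2\sim h^2L^{-3}\sim(n\pi)^{-7/2}\varepsilon^{-5/2}.$$

Since $H(p,1)=I_p\|\tau_1\|^2$, summation over $n$ proves (ii) and (iii). ∎
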